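# Pairwise entanglement at all distances in a cluster spin model with three-spin interactions

Claude

*Autonomous unpublished manuscript*

**Abstract.** The entanglement of spin pairs at all distances is investigated in the ground state of the infinite cluster spin chain, with three-spin couplings $J_x$ (XZX) and $J_y$ (YZY) and a transverse field $h$. It is proved that next neighbours are the only pairs that can be entangled, at every field, if and only if $J_xJ_y\le0$. For all couplings, including the critical ones, the range $R$ of the concurrence obeys $R\le 36/E$, where $E$ is the global entanglement. This bound is optimal up to the constant. In an open neighbourhood of the factorising field, where the range diverges for the transverse-XY chain, no pair of the cluster chain is entangled. The range diverges only on approaching the spin conserving saturated line, and the logarithmic divergence above saturation is found with its prefactor and offset. The separability results extend to clusters of any larger size.

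## I. Introduction

The distribution of entanglement among the spins of a many-body ground state is a basic question linking quantum information and condensed matter physics [1,2]. For two spins it is measured by the concurrence [3], which shows singular behaviour at quantum critical points [4]. The largest distance at which the concurrence is nonzero is called its range. In the transverse-XY chain the range diverges at the factorising field and near saturation [5,6]. General results show that the range is finite for states with decaying correlations and full-rank marginals [7], and for gapped ground states [8]. They do not identify which pairs are entangled in a given model.

Cluster chains with multi-spin interactions are exactly solvable by the Jordan-Wigner transformation [9]. Their splitting into interleaved fermion chains is well known, and has been used to study criticality and block entropies [10,11]. Their geometric entanglement has also been computed [12]. For a single cluster coupling of $n+2$ spins, Zonzo and Giampaolo [13] proved that two spins are unentangled unless their distance is a multiple of $n+1$. They also reported a vanishing concurrence at all higher multiples. We are not aware of a proof of this covering all distances and fields.

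Sadaf F and Subrahmanyam [14] studied the chain with both XZX and YZY couplings. They showed that nearest neighbours are uncorrelated, and calculated the correlation measures for next neighbours. For larger distances they relied on finite-size numerics, finding zero concurrence at odd distances and small nonzero values at distances four and six.

Here, we treat all distances analytically for the infinite chain. Let $C_r$ be the concurrence at distance $r$, let $R$ be the largest $r$ with $C_r>0$ (or zero if there is none), and let $E$ be the global entanglement [15]. We prove the following.

1. $C_r=0$ for all $r\ne2$ and all $h$ if and only if $J_xJ_y\le0$. The proof also covers longer clusters, and contains the statement reported in [13] as the case $J_y=0$.
2. $R\le36/E$ whenever $E>0$, and no smaller power of $1/E$ is possible.
3. $R=0$ in an open neighbourhood of the surface $h^2=4J_xJ_y>0$, $J_x\neq J_y$.
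4. $R$ is unbounded near a point of the parameter space if and only if $J_x=J_y$ and $|h|\ge2|J_x|$ there. Above saturation it is given by Eq. (29).

In Section II, we describe the ground state and the properties of its fermion correlations. In Section III, we find the two-spin states at all distances. A separability criterion is derived in Section IV, and the first result is proved in Section V. The second is proved in Section VI, apart from its optimality, which is shown along with the last two in Section VII. Longer clusters are discussed in Section VIII, and the conclusions are given in Section IX.

## II. The Cluster Spin Model and its Ground State

The Hamiltonian, with parameters not all zero, is

$$H=-\sum_l\left(J_x\,\sigma^x_{l-1}\sigma^z_l\sigma^x_{l+1}+J_y\,\sigma^y_{l-1}\sigma^z_l\sigma^y_{l+1}+h\,\sigma^z_l\right).\tag{1}$$

With the Majorana operators $\gamma_l=(\prod_{j<l}\sigma^z_j)\sigma^x_l$ and $\bar\gamma_l=(\prod_{j<l}\sigma^z_j)\sigma^y_l$, it becomes

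$$H=-\sum_l i\bar\gamma_l\,(h\gamma_l-J_x\gamma_{l+2}-J_y\gamma_{l-2}).$$

Replacing $l\pm2$ by $l\pm1$ gives the transverse-XY chain with the same parameters, which we call the reference chain. For $z=e^{ik}$, let us define

$$f(z)=h-J_xz-J_yz^{-1},\qquad \phi=\frac{f}{|f|}=\sum_{j=-\infty}^\infty g_jz^j .\tag{2}$$

The coefficients $g_j$ are real. In the thermodynamic limit the ground state is the Gaussian state with [9,16,17]

$$\langle i\bar\gamma_l\gamma_{l+2j}\rangle=g_j,\qquad\langle i\bar\gamma_l\gamma_{l+2j+1}\rangle=0,\qquad\langle\gamma_l\gamma_{l'}\rangle=\langle\bar\gamma_l\bar\gamma_{l'}\rangle=\delta_{ll'} .\tag{3}$$

The parity-symmetric ground state of the reference chain has $\langle i\bar\gamma_l\gamma_{l+j}\rangle=g_j$. Since $|\phi|=1$, we have

$$\sum_jg_jg_{j+i}=\delta_{i0}.\tag{4}$$

The changes $\phi\to-\phi$, $z\to-z$ and $z\to1/z$ leave all concurrences unchanged, as is evident from Eqs. (8) and (13) below. We therefore take $h\ge0$ and $J_x\ge|J_y|$, and write

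$$J=J_x+J_y\ge0,\qquad\Delta=J_x-J_y\ge0 .$$

Each $g_j$ is continuous in the parameters, and separability is a closed condition. It is thus enough to prove non-strict inequalities and separability for generic parameters: $h>0$, $J_x>|J_y|>0$, $h\ne J$ and $h^2\ne4J_xJ_y$.

Let us write $f=\omega e^{-i\psi}$, so that $\omega\cos\psi=h-J\cos k$ and $\omega\sin\psi=\Delta\sin k$. With a bar denoting the average over $k$,

$$g_{\pm j}=c_j\mp s_j,\qquad c_j=\overline{\cos\psi\cos jk},\qquad s_j=\overline{\sin\psi\sin jk}.$$

We have $d\psi/dk=\Delta(h\cos k-J)/\omega^2$. On $[0,\pi]$, the angle $\psi$ therefore falls monotonically from $\pi$ to $0$ if $h<J$. If $h>J$, it rises and falls once within $[0,\pi/2)$. In both cases $\cos\psi$ and $\sin\psi$ have total variation at most 2, and an integration by parts gives

$$|c_j|,\ |s_j|\le\frac{2}{\pi j}\qquad(j\ge1).\tag{5}$$

For $h^2>4J_xJ_y$ there is a second useful representation. Let $\Omega=\frac12(h+\sqrt{h^2-4J_xJ_y})$, $a=J_x/\Omega$ and $b=J_y/\Omega$. Then $|b|<\min(a,1/a)$, and

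$$f=\Omega(1-az)(1-b/z),\qquad\phi^2=\frac{(1-az)(z-b)}{(1-bz)(z-a)} .$$

Since $h-J=\Omega(1-a)(1-b)$, we have $a<1$ exactly when $h>J$.

Inside the unit circle, $\phi$ continues analytically off the segment $I=[b,\min(a,1/a)]$. On the two sides of $I$ it takes the values $\pm iW$, where

$$W(\lambda)=\sqrt{\frac{(1-a\lambda)(\lambda-b)}{(1-b\lambda)(a-\lambda)}} .$$

We contract the Fourier contour on to $I$, using $\phi(1/z)=1/\phi(z)$ for positive indices. For $j\ge0$ this gives

$$-g_{j+1}=\mu_j\equiv\frac1\pi\int_I\frac{\lambda^j}{W}\,d\lambda,\qquad g_{-j-1}=\nu_j\equiv\frac1\pi\int_I\lambda^jW\,d\lambda .\tag{6}$$

The overall sign is fixed by $g_{-1}-g_1=2s_1>0$. We write $p=\mu_0>0$ and $q=\nu_0>0$.

## III. Magnetisation and two-spin correlation functions

The magnetisation is $\langle\sigma^z_l\rangle=g_0\equiv g$. It vanishes at $h=0$ and is nondecreasing in $h$, because $\cos\psi$ is. The global entanglement [14,15] is

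$$E=1-g^2=\sum_{j\ne0}g_j^2 .\tag{7}$$

It vanishes only for $\Delta=0$, $h\ge J$, where the ground state is fully polarised. We call this the saturated line.

In the reference chain, Wick's theorem gives the standard $m\times m$ determinants [16,17]

$$X_m=\det(-g_{j-i+1}),\qquad Y_m=\det(-g_{j-i-1}),\qquad S_m=\det(g_{j-i}).\tag{8}$$

They are the expectation values of $\sigma^x_0\sigma^x_m$, $\sigma^y_0\sigma^y_m$ and $\sigma^z_1\cdots\sigma^z_m$. The connected $\sigma^z\sigma^z$ correlation at distance $m$ is

$$\zeta_m=-g_mg_{-m}=s_m^2-c_m^2,\qquad|\zeta_m|\le\frac{4}{\pi^2m^2},\tag{9}$$

where the bound follows from Eq. (5).

In the cluster chain, $\sigma^x_0\sigma^x_r=\prod_{l=0}^{r-1}(-i\bar\gamma_l\gamma_{l+1})$. Its expectation value is a determinant with rows $0,\dots,r-1$ and columns $1,\dots,r$. By Eq. (3), only rows and columns of equal parity are connected. For odd $r$ there is one more even row than even column, and the determinant is zero. For $r=2m$, exchanging the columns in $m$ adjacent pairs leaves an even block and an odd block, whose product is $X_mS_m$. The same argument applies to $\sigma^y$, and we have

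$$\langle\sigma^x_0\sigma^x_{2m}\rangle=X_mS_m,\qquad\langle\sigma^y_0\sigma^y_{2m}\rangle=Y_mS_m,\qquad\langle\sigma^z_0\sigma^z_{2m}\rangle=g^2+\zeta_m .\tag{10}$$

For odd $r$, $\langle\sigma^z_0\sigma^z_r\rangle=g^2$. Mixed correlations vanish at every distance, by parity and by the reality of the state.

Thus, two spins at an odd distance are in a product state. Two spins at distance $2m$ are in the state $\rho^{XY}_m$ of the reference chain, dephased by the parity of the $m$ intervening spins of the other sublattice,

$$\rho_{2m}=\frac{1+S_m}{2}\,\rho^{XY}_m+\frac{1-S_m}{2}\,\sigma^z_0\,\rho^{XY}_m\,\sigma^z_0 .$$

This is an elementary consequence of the known sublattice splitting. Our results come from bounding the strength of the dephasing.

By Eq. (4), the matrix $\mathsf T_m=(g_{j-i})$ is a block of an orthogonal matrix, so its row norms $r_i$ are at most one. Hadamard's inequality gives $|S_m|\le\prod_ir_i$. For $m\ge2$ we keep only the first and last rows,

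$$|S_m|\le\frac{r_1^2+r_m^2}{2}=g^2+\frac12\sum_{0<|j|<m}g_j^2\le1-\frac E2-|\zeta_m| .\tag{11}$$

For $m=1$ we have $|S_1|=g\le1-E/2$. Keeping all the rows instead gives the upper bound in

$$1-K_m\le S_m^2\le e^{-K_m},\qquad K_m=\sum_i(1-r_i^2)=\sum_j\min(|j|,m)\,g_j^2 .\tag{12}$$

The lower bound holds because $\mathsf T_m\mathsf T_m^T$ has eigenvalues in $[0,1]$ and trace $m-K_m$.

## IV. Concurrence

The two-spin density matrices have the X-form, and Wootters' formula [3,14] gives

$$C_{2m}=\tfrac12\max\big\{0,\ |S_m||X_m-Y_m|-A_m,\ |S_m||X_m+Y_m|-B_m\big\}.\tag{13}$$

Here the diagonal probabilities enter through

$$A_m=4P_{\uparrow\downarrow}=E-\zeta_m,\qquad B_m=4\sqrt{P_{\uparrow\uparrow}P_{\downarrow\downarrow}}=\sqrt{A_m^2+4\zeta_m}\,.$$

We call the last two entries of Eq. (13) the parallel and the antiparallel term.

The positivity of $\rho^{XY}_m$ requires $|X_m-Y_m|\le B_m$ and $|X_m+Y_m|\le A_m$. This allows us to eliminate $X_m$ and $Y_m$.

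If $\zeta_m\ge0$, then $B_m\ge A_m$, so only the parallel term can be positive. It is at most $|S_m|B_m-A_m$, and hence

$$\zeta_m\ge0\ \text{ and }\ S_m^2\left(1+4\zeta_m/A_m^2\right)\le1\quad\Longrightarrow\quad C_{2m}=0 .\tag{14}$$

If $\zeta_m\le0$, only the antiparallel term can be positive, and it is at most $|S_m|A_m-B_m$. For either sign of $\zeta_m$ we obtain

$$4|\zeta_m|\le A_m^2\,(1-S_m^2)\quad\Longrightarrow\quad C_{2m}=0 .\tag{15}$$

For every $m\ge1$, the bounds above give $1-S_m^2\ge E(1-E/4)$. Also $|\zeta_m|\le E/2$ by Eq. (7), so $A_m\ge E/2$. In particular, since $(7/8)^2(3/4)>1/2$,

$$|\zeta_m|\le E^3/8\quad\Longrightarrow\quad C_{2m}=0 .\tag{16}$$

## V. Concurrence for couplings of opposite sign

We now show that $C_{2m}=0$ for all $m\ge2$ when $J_xJ_y\le0$. Here $\Delta\ge J$, Eq. (6) applies, and we write $b=-\beta$ with $\beta>0$.

At $h=J$ we have $\cos\psi\le|\sin(k/2)|$, and so $g\le2/\pi$. Since $g$ is nondecreasing in $h$, there are two regimes:

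- if $g\le2/\pi$, then $E>0.594$;
- if $g>2/\pi$, then $E<0.6$ and $h>J$, so that $\beta<a<1$.

We treat distances of six and more first. Distance four is more delicate, because the concurrence cancels at leading order for $J_y=0$ and large $h$.

### A. Distances six and more

$\underline{\text{For } g\le2/\pi,\ \zeta_m\ge0:}$ This argument holds for all $m\ge2$. Eq. (9) gives $\zeta_m<0.102$, and Eq. (11) gives $|S_m|\le0.703-\zeta_m$. Since $A_m\ge0.594-\zeta_m$, we have $S_m^2/A_m^2\le(0.601/0.492)^2<1.5$. Therefore

$$S_m^2(1+4\zeta_m/A_m^2)\le(0.703-\zeta_m)^2+6\zeta_m\le0.601^2+0.612<1,$$

and Eq. (14) applies.

$\underline{\text{For } g\le2/\pi,\ \zeta_m<0:}$ For $m\ge3$ we have $|\zeta_m|<0.046$. Then

$$\frac{4|\zeta_m|}{A_m^2}\le\frac{4|\zeta_m|}{(0.594+|\zeta_m|)^2}\le\frac{0.184}{0.64^2}<0.45<1-0.703^2,$$

and Eq. (15) applies.

$\underline{\text{For } g>2/\pi:}$ Let us write $a=\epsilon(1+\delta)$ and $\beta=\epsilon(1-\delta)$, with $0<\delta<1$. For $m\ge3$, Eq. (6) gives $|\zeta_m|\le\mu_2\nu_2$. Symmetrising the double integral,

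$$\mu_2\nu_2=\frac1{\pi^2}\iint_{\lambda<\lambda'}\lambda^2\lambda'^2\left[\frac{W(\lambda')}{W(\lambda)}+\frac{W(\lambda)}{W(\lambda')}\right]d\lambda\,d\lambda' .$$

We compare $W$ with $W_0=\sqrt{(\lambda+\beta)/(a-\lambda)}$. The function $W^2$ is the ratio of the increasing function $(\lambda+\beta)/(1+\beta\lambda)$ to the decreasing function $(a-\lambda)/(1-a\lambda)$, so $W$ is increasing. The ratio $W_0/W=\sqrt{(1+\beta\lambda)/(1-a\lambda)}$ is also increasing. Hence

$$1\le\frac{W(\lambda')}{W(\lambda)}\le\frac{W_0(\lambda')}{W_0(\lambda)},$$

and replacing $W$ by $W_0$ can only increase the integral. With $\lambda=\epsilon(\delta+\cos\theta)$, the two measures for $W_0$ are $\epsilon(1\mp\cos\theta)\,d\theta/\pi$. Their second moments are $\epsilon^3(\delta^2+\frac12\mp\delta)$, so

$$4|\zeta_m|\le(1+4\delta^4)\,\epsilon^6 .\tag{17}$$

Next we bound $\epsilon$ in terms of $E$. Evaluating $\overline{\phi^2}$ from the residues at $z=0$ and $z=a$,

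$$E\ge1-\overline{\cos^2\psi}=\frac{1-\overline{\phi^2}}2=\frac{2\epsilon^2}{1+a\beta}.$$

Since $a\beta=\epsilon^2(1-\delta^2)$ and $E<0.6$, this gives $1+a\beta\le(0.7+0.3\delta^2)^{-1}$. We also have

$$\tfrac{16}3(0.7+0.3\delta^2)^3\ge1.8+2.3\delta^2+\delta^4\ge1+4\delta^4 .$$

Eq. (17) therefore gives $4|\zeta_m|\le\frac23E^3$. Finally,

$$A_m^2(1-S_m^2)\ge(0.94E)^2(0.85E)>\tfrac23E^3,$$

and Eq. (15) applies.

### B. Distance four

From Eqs. (6) and (8),

$$X_2=p^2+g\mu_1,\qquad Y_2=q^2-g\nu_1,\qquad S_2=g^2+pq,\qquad\zeta_2=\mu_1\nu_1 .\tag{18}$$

The orthogonality relations (4) for $i=1$ and $i=2$ read

$$g(p-q)=\sum_{j\ge0}(\mu_j\mu_{j+1}+\nu_j\nu_{j+1}),\tag{19}$$

$$pq-g(\nu_1-\mu_1)=\sum_{j\ge0}(\mu_j\mu_{j+2}+\nu_j\nu_{j+2})\ge0 .\tag{20}$$

The last sum is nonnegative because it is a double integral of $\lambda'^2/(1-\lambda\lambda')$ against positive measures.

We also have $\nu_1\ge0$. To see this, fix $0<\lambda<\beta$ and let $G(t)=(t+\lambda)/(t-\lambda)$, which decreases for $t>\lambda$. Since $a\beta<1$,

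$$\frac{W(\lambda)^2}{W(-\lambda)^2}=\frac{G(\beta)}{G(1/a)}\,\frac{G(a)}{G(1/\beta)}\ge1 .$$

As $I$ contains $[-\beta,\beta]$, the claim follows from Eq. (6).

The case $\zeta_2=0$ is covered by Eq. (15), and the case $\zeta_2>0$, $g\le2/\pi$ was treated above. Two cases remain.

$\underline{\text{For } \zeta_2<0:}$ Here $\mu_1<0<\nu_1$, and only the antiparallel term matters. Let $x=|\zeta_2|$, $D=\nu_1-\mu_1$ and $L=p^2+q^2$. We have $4x\le D^2$ and $L\le E-2x$. Eq. (20) gives $0\le gD\le L/2$, so $X_2+Y_2=L-gD$ lies in $[0,L]$.

If $g^2\ge1/3$, then $(1+g^2)D\le2gL$, which is the same as $(L-gD)^2+D^2\le L^2$. Since $A_2\ge L$, we get $(X_2+Y_2)^2\le A_2^2-4x=B_2^2$.

If $g^2<1/3$, then $E>2/3$ and $S_2<2/3$, and

$$B_2^2-S_2^2(X_2+Y_2)^2\ge(E+x)^2-4x-\tfrac49(E-2x)^2\ge\tfrac{20}{81}-\tfrac{40}{27}x-\tfrac79x^2 .$$

This is positive, as $x\le1/\pi^2<0.11$. In both cases $C_4=0$.

$\underline{\text{For } \zeta_2>0,\ g>2/\pi:}$ We first establish the inequality

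$$s_2\le s_1^2 .\tag{21}$$

The ratio $s_2/s_1$ is twice the mean of $\cos k$ with the weight $\sin^2k/(|1-ae^{ik}||1+\beta e^{ik}|)$. The factor $1/|1+\beta e^{ik}|$ decreases with $\cos k$. By Chebyshev's integral inequality, $s_2/s_1$ is therefore at most its value at $\beta=0$ with the same $a$. Further, on $[0,\pi]$,

$$0\le\psi|_{\beta=0}\le\psi|_{\beta=0}+\arg(1+\beta e^{ik})=\psi<\pi/2,$$

so $s_1$ is at least its value at $\beta=0$. It is thus enough to prove Eq. (21) for $\beta=0$.

In that case $\sin\psi=\partial_k|1-ae^{ik}|$. We write $\sqrt{1-y}=1-\sum_{j\ge1}e_jy^j$, where $e_j>0$, and integrate by parts to find

$$s_1=\frac a2(1-\Sigma_1),\quad\Sigma_1=2\sum_{j\ge1}e_je_{j+1}a^{2j},\qquad s_2=\frac{a^2}4(1-\Sigma_2),\quad\Sigma_2=8\sum_{j\ge1}e_je_{j+2}a^{2j}.$$

For $j\ge1$ we have $e_{j+2}/e_{j+1}=(2j+1)/(2j+4)\ge1/2$, so $\Sigma_2\ge2\Sigma_1$. Hence $1-\Sigma_2\le(1-\Sigma_1)^2$, which is Eq. (21).

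Now $\mu_1,\nu_1>0$, and only the parallel term matters. Let us define

$$u=p+q,\quad d=|p-q|,\quad U=\frac{u^2}2,\quad M=\mu_1+\nu_1,\quad T=\sum_{j\ge1}(\mu_j^2+\nu_j^2),\quad V=T-\zeta_2 .$$

Then $E=U+d^2/2+T$ and $A_2=U+d^2/2+V$. Moreover,

$$M\le U<0.6,\qquad T\ge M^2/2,\qquad V\ge M^2/4,\qquad pq\le U/2,$$

where $M\le U$ is Eq. (21).

In Eq. (19), the $j=0$ term is at most $(u+d)M/2$. The remaining terms have total modulus at most $T-(\mu_1^2+\nu_1^2)/2\le V$. Thus $gd\le(u+d)M/2+V$. Using $|X_2-Y_2|\le ud+gM$ and $S_2=g^2+pq$, we get

$$S_2|X_2-Y_2|\le gM(U+S_2)+guV+ud\left(\tfrac12gM+pq\right).\tag{22}$$

We bound the three terms using $g^2\le1-U-T$. For the first,

$$g(U+S_2)\le\left(1-\tfrac{U+T}2\right)\left(1+\tfrac U2-T\right)\le1-\tfrac{U^2}4-T\le1-\tfrac{U^2}4-\tfrac{M^2}2 .$$

For the second, $gu\le\sqrt{2U(1-U)}\le1/\sqrt2$, so $guV\le V-M^2/14$. For the third, $(1+g)^2\le4-2U$ gives

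$$ud\left(\tfrac12gM+pq\right)\le\tfrac12ud(1+g)U\le\tfrac{d^2}2+\tfrac14(1+g)^2U^3\le\tfrac{d^2}2+U^3-\tfrac{U^4}2 .$$

Inserting these in Eq. (22),

$$S_2|X_2-Y_2|-A_2\le M\left(1-\tfrac{U^2}4-\tfrac{M^2}2\right)-\tfrac{M^2}{14}+U^3-\tfrac{U^4}2-U .$$

The $M$-derivative of the right side is $1-U^2/4-3M^2/2-M/7$, which is positive for $M\le U<0.6$. Setting $M=U$,

$$S_2|X_2-Y_2|-A_2\le-U^2\left(\tfrac1{14}-\tfrac U4+\tfrac{U^2}2\right)\le-U^2\left(\tfrac1{14}-\tfrac1{32}\right)<0 .$$

Thus $C_4=0$ in this case also.

### C. The complete result and its converse

For $m=1$ we have $X_1=p$, $Y_1=-q$, $S_1=g$ and $\zeta_1=pq\ge0$. Collecting all the cases, for $J_xJ_y\le0$ and every field,

$$C_2=\tfrac12\max\{0,\ (g+p)(g+q)-1\},\qquad C_r=0\quad\text{for all } r\ne2 .\tag{23}$$

For example, at the critical point $J_y=0$, $h=J_x$, we have $g=p=2/\pi$ and $q=2/(3\pi)$, so $C_2=16/(3\pi^2)-1/2$.

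The sign condition cannot be relaxed. For $J_x>J_y>0$ and large $h$,

$$\psi=\frac{\Delta\sin k}{h}+\frac{\Delta J\sin2k}{2h^2}+O(h^{-3}).$$

Up to terms of order $h^{-3}$, this gives $X_2-Y_2=\Delta J/(2h^2)$ and $A_2=\Delta^2/(2h^2)$, while $S_2=1+O(h^{-2})$. Hence

$$C_4=\frac{J_y(J_x-J_y)}{2h^2}+O(h^{-3})>0 .\tag{24}$$

For $J_x=J_y>0$, Section VII shows that $C_4>0$ just below saturation. This proves the first result. In particular, the concurrences at distances four and six seen in [14] can survive the thermodynamic limit only for couplings of equal sign.

## VI. Range of the concurrence and the global entanglement

We now show that $C_{2m}=0$ whenever $m>18/E$. By Eq. (23), we need only consider $J_y>0$. From Eqs. (12) and (15) and $A_m\ge E/2$, it is enough to verify

$$16|\zeta_m|\le E^2\left(1-e^{-K_m}\right).\tag{25}$$

$\underline{\text{For } h^2>4J_xJ_y:}$ Here $I\subset(0,1)$, so $\mu_j$ and $\nu_j$ are positive and decreasing. Therefore

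$$K_m\ge\sum_{j=1}^mj\,(g_j^2+g_{-j}^2)\ge m^2|\zeta_m| .$$

Since $m^2|\zeta_m|<1$ by Eq. (9), we have $1-e^{-K_m}\ge m^2|\zeta_m|/2$. Eq. (25) then holds for $m\ge\sqrt{32}/E$.

$\underline{\text{For } h^2<4J_xJ_y:}$ Here the $g_j$ oscillate, and we use the shape of $\psi$ instead. For $0<k<\pi$, let $\tau=\tan(k/2)$ and $\tau_0=\sqrt{(J-h)/(J+h)}\le1$. Then

$$\cot\psi=\Lambda\left(\frac\tau{\tau_0}-\frac{\tau_0}\tau\right),\qquad\Lambda=\frac{\sqrt{J^2-h^2}}{2\Delta}>\frac12 .\tag{26}$$

For $\tau>\tau_0$ this gives $1-\cos\psi\le2\tau_0^2/(\tau^2+\tau_0^2)$, and elsewhere $1-\cos\psi\le2$. Integrating with $dk\le2\,d\tau$,

$$E\le2(1-g)\le2(1+4/\pi)\tau_0<5\tau_0 .$$

Let $k_1=2\arctan(\tau_0/2)$, $k_2=2\arctan(2\tau_0)$ and $t=k_1+k_2$. Then $2\tau_0\le t\le\pi$ and $t\le5k_1$. By Eq. (26), $\cos\psi\le-3/5$ on $[-k_1,k_1]$, and $\cos\psi\ge3/5$ on $[k_2,2\pi-k_2]$. A shift by $t$ maps the first interval into the second.

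For $m>18/E$ we have $m\ge1/t$, and so $\min(|j|,m)\ge|1-e^{ijt}|^2/(4t)$ for all $j$. Parseval's identity now gives

$$K_m\ge\frac1{4t}\,\overline{|\phi(e^{i(k+t)})-\phi(e^{ik})|^2}\ge\frac1{4t}\cdot\frac{k_1}\pi\cdot\frac{36}{25}\ge\frac9{125\pi}.$$

Hence $1-e^{-K_m}>1/45$. By Eq. (9), Eq. (25) holds once $m^2E^2\ge2880/\pi^2$, and this is less than $18^2$.

Thus, for all couplings and fields off the saturated line,

$$R\le\frac{36}{E}.\tag{27}$$

Since $E$ is continuous, the range is bounded near every point off that line. This includes all the other critical points, where the correlation length diverges.

## VII. The factorising field and the saturated line

$\underline{\text{Near the factorising field:}}$ Let $J_x>J_y>0$, $h=2\sqrt{J_xJ_y}$ and $y=\sqrt{J_y/J_x}$. Then $f=-J_xz(1-y/z)^2$, and

$$\phi=\phi_0\equiv\frac{y-z}{1-yz}.$$

This is analytic in the unit disc, so $g_{-m}=0$ for all $m\ge1$, while $E=1-y^2>0$. For nearby parameters,

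$$|\zeta_m|\le|g_{-m}|\le\overline{|\phi-\phi_0|},$$

which tends to zero uniformly in $m$. Eq. (16) therefore holds for all $m$ in an open neighbourhood of the point, and $R=0$ there. In the reference chain the range diverges at this same field [5,6].

$\underline{\text{Just below saturation:}}$ Let $\Delta=0$ and $h=J\cos k_F$, with $0<k_F\le\pi/2$. The density of down spins is $\varrho=k_F/\pi$. We have $E=4\varrho(1-\varrho)$ and $g_m=-2\sin x/(\pi m)$, where $x=mk_F$.

In the reference chain, let $t_m=\langle\sigma^-_0\sigma^+_m\rangle=(X_m+Y_m)/4$, so that $t_1=\sin k_F/\pi$. The quantity $2(\varrho-t_m)$ is the squared norm of $\sigma^+_0-\sigma^+_m$ acting on the ground state. The triangle inequality therefore gives

$$\varrho-t_m\le m^2(\varrho-t_1)\le\varrho x^2/6 .$$

Next, $S_m\ge1-2m\varrho=1-2x/\pi$, since $(-1)^{\mathcal N}\ge1-2\mathcal N$ for the number $\mathcal N$ of down spins in the block. Finally,

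$$B_m\le4\sqrt{P_{\downarrow\downarrow}}=4\varrho\sqrt{1-\sin^2x/x^2}\le4\varrho x/\sqrt3 .$$

For $0<x\le3/4$ we have $(1-x^2/6)(1-2x/\pi)>x/\sqrt3$, so the antiparallel term is positive. All even distances up to $3/(2k_F)$ are thus entangled, and

$$2\left\lfloor\frac3{4k_F}\right\rfloor\le R\le\frac{18\pi}{k_F}.\tag{28}$$

It follows that $\liminf RE\ge6/\pi$ as $k_F\to0$, so Eq. (27) is optimal up to the constant. The range grows as $(J-h)^{-1/2}$, the exponent found for the XX chain in [6].

$\underline{\text{Above saturation:}}$ Fix $h>J>0$ and let $\Delta\to0^+$. Let $\lambda_0<1$ solve $\lambda_0+1/\lambda_0=2h/J$. Then $\epsilon=(a-b)/2=(\lambda_0\Delta/J)(1+o(1))$, and $a,b=\lambda_0+O(\epsilon)$.

The two measures in Eq. (6) are supported on $[b,a]$ and have mass $\epsilon(1+O(\epsilon))$. So $s_m=(\mu_{m-1}+\nu_{m-1})/2$ decreases with $m$, and uniformly for $m=O(\ln(1/\epsilon))$,

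$$s_m=\epsilon\lambda_0^{m-1}(1+o(1)),\qquad E=\frac{2\epsilon^2}{1-\lambda_0^2}(1+o(1)).$$

Also $0<\zeta_m\le s_m^2$, so only the parallel term matters. Since $K_m\le\sum_j|j|g_j^2=O(\epsilon^2)$, Eq. (12) gives $|S_m|=1+O(\epsilon^2)$ uniformly in $m$.

Let us index $\mathsf T_{m+1}$ by $0,\dots,m$. By Cramer's rule,

$$X_m=S_{m+1}(\mathsf T_{m+1}^{-1})_{0m},\qquad Y_m=S_{m+1}(\mathsf T_{m+1}^{-1})_{m0}.$$

We write $\mathsf T_{m+1}=1+\mathsf N+\Theta$, with $\mathsf N$ antisymmetric and $\Theta$ symmetric. Their norms are at most $\max|\sin\psi|=O(\epsilon)$ and $\max(1-\cos\psi)=O(\epsilon^2)$ respectively. Hence

$$\mathsf T_{m+1}^{-1}=1-\mathsf N-\Theta+\mathsf N^2+O(\epsilon^3),$$

in which only $\mathsf N$ is antisymmetric. As $\mathsf N_{0m}=-s_m$, we obtain, uniformly in $m$,

$$|S_m||X_m-Y_m|-A_m=2s_m(1+O(\epsilon))-E+O(\epsilon^3).$$

The sign changes where $\lambda_0^{m-1}=\epsilon(1+o(1))/(1-\lambda_0^2)$, that is, at $m=m_*+o(1)$ with

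$$m_*=1+\frac{\ln\left(2\sqrt{h^2-J^2}/\Delta\right)}{\operatorname{arccosh}(h/J)} .\tag{29}$$

Precisely, for every $\eta>0$ and all sufficiently small $\Delta$, we have $C_{2m}>0$ for $1\le m\le m_*-\eta$, and $C_{2m}=0$ for $m\ge m_*+\eta$. Thus $R=2m_*+O(1)$. A logarithmic trend of this kind was seen numerically for the XY chain in [6].

Eqs. (28) and (29) show that $R$ is unbounded near every point of the saturated line with $J>0$, and hence also near its limit points with $J=0$. Together with Eq. (27), this proves the fourth result.

## VIII. Longer clusters

Let the two end spins in each interaction of Eq. (1) be joined by $n\ge1$ operators $\sigma^z$ instead of one. The fermions then form $n+1$ interleaved chains, with the same $g_j$. The counting of rows and columns in Section III gives a product state unless the distance is $(n+1)m$. At that distance, Eq. (10) holds with $S_m$ replaced by $S_m^{\,n}$.

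Since $|S_m|^n\le|S_m|$, every separability statement above remains true. For $J_xJ_y\le0$, only the two end spins of a cluster can be entangled, which includes the statement of [13]. For all couplings $R\le18(n+1)/E$, and $R=0$ near the factorising field. Eqs. (24) and (29) also remain valid, with distance measured in units of $n+1$, because $|S_m|^n\to1$ at the same order in those limits.

## IX. Conclusions

We have studied the pairwise entanglement of the infinite cluster spin chain at all distances. The intervening sublattice dephases each pair, and the strength of this dephasing is bounded from below in terms of the global entanglement. This leads to a separability criterion that does not require the transverse correlation determinants.

For $J_xJ_y\le0$, the next-neighbour concurrence accounts for all the pairwise entanglement, at every field. For $J_xJ_y>0$, more distant pairs become entangled, but the product of the range and the global entanglement never exceeds 36. The divergence of the range at the factorising field of the XY chain is replaced by a region with no pairwise entanglement, and only the divergences at the saturated line survive.

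We have not optimised the constant in Eq. (27), whose best value lies between $6/\pi$ and 36. For general $J_xJ_y>0$, Eqs. (13) and (27) reduce the set of entangled distances to finitely many explicit determinants, but we have not found it in closed form.

## References

[1] R. Horodecki, P. Horodecki, M. Horodecki and K. Horodecki, Rev. Mod. Phys. **81**, 865 (2009).

[2] L. Amico, R. Fazio, A. Osterloh and V. Vedral, Rev. Mod. Phys. **80**, 517 (2008).

[3] W. K. Wootters, Phys. Rev. Lett. **80**, 2245 (1998).

[4] A. Osterloh, L. Amico, G. Falci and R. Fazio, Nature **416**, 608 (2002); T. J. Osborne and M. A. Nielsen, Phys. Rev. A **66**, 032110 (2002).

[5] L. Amico, F. Baroni, A. Fubini, D. Patanè, V. Tognetti and P. Verrucchi, *Divergence of the entanglement range in low dimensional quantum systems*, arXiv:cond-mat/0602268.

[6] F. Baroni, A. Fubini, V. Tognetti and P. Verrucchi, *Two-spin entanglement distribution near factorized states*, arXiv:quant-ph/0702253.

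[7] G. Parez and W. Witczak-Krempa, *The Fate of Entanglement*, arXiv:2402.06677.

[8] R. Ferydouni, T. Jackson and S. O. Scalet, *Entanglement Sudden Death in Gapped Ground States*, arXiv:2610.17038.

[9] M. Suzuki, Prog. Theor. Phys. **46**, 1337 (1971).

[10] P. Smacchia, L. Amico, P. Facchi, R. Fazio, G. Florio, S. Pascazio and V. Vedral, *Statistical mechanics of the Cluster-Ising model*, arXiv:1105.0853.

[11] V. Marić, S. Bocini and M. Fagotti, *Entanglement entropy of two disjoint intervals and spin structures in interacting chains in and out of equilibrium*, arXiv:2312.10028.

[12] A. Deger and T.-C. Wei, *Geometric Entanglement and Quantum Phase Transition in Generalized Cluster-XY models*, arXiv:1702.01800.

[13] G. Zonzo and S. M. Giampaolo, *n-cluster models in a transverse magnetic field*, arXiv:1709.06147.

[14] Sadaf F and V. Subrahmanyam, *Quantum correlations in a cluster spin model with three-spin interactions*, arXiv:2503.14060.

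[15] D. A. Meyer and N. R. Wallach, J. Math. Phys. **43**, 4273 (2002).

[16] E. Lieb, T. Schultz and D. Mattis, Ann. Phys. (N.Y.) **16**, 407 (1961).

[17] E. Barouch and B. M. McCoy, Phys. Rev. A **3**, 786 (1971).
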